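\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\B{\mathcal{B}}
\def\p{\partial}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{pro}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of weak uniqueness and partial regularity for the composite membrane problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The composite membrane problem of \cite{CGIKO} is the following.

\begin{pro}[P]
A membrane of given shape is clamped along its edge. How should materials of different densities be distributed over it, the total mass being fixed, to minimize its lowest frequency?
\end{pro}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain, let $\alpha>0$ and let $0<A<|\Omega|$. Put
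\begin{equation}\label{Lambda}
\Lambda(A)=\inf\Big\{\int_\Omega\big(|\nabla u|^2+\alpha\chi_Du^2\big):\ u\in H^1_0(\Omega),\ \|u\|_2=1,\ |D|=A\Big\}.
\end{equation}
A minimizer $(u,D)$ with $u\ge0$ is called an optimal pair.

\begin{thm}[{\cite[Theorem 1]{CGIKO}}]\label{exist}
Optimal pairs exist. In each of them $u\in C^1(\Omega)\cap C(\overline\Omega)$ is the positive first Dirichlet eigenfunction of $-\Delta+\alpha\chi_D$, and $D=\{u\le c\}$ up to a null set, for some $c>0$.
\end{thm}

Thus
\begin{equation}\label{EL}
-\Delta u+\alpha\chi_{\{u\le c\}}u=\Lambda(A)u\quad\text{in }\Omega.
\end{equation}
We work in the range $\alpha<\Lambda(A)$, where (\ref{Lambda}) is equivalent to (P) by \cite[Theorem 13]{CGIKO}.

This note gives short proofs of the three main results of Chanillo and Kenig \cite{CK}, which are Theorems \ref{unique}, \ref{main} and \ref{C11} below. The first is proved in Section 2. In \cite{CK} it is obtained for almost every $A$.

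\begin{thm}[Weak Uniqueness]\label{unique}
For all but countably many $A$ there is a number $c>0$ such that $D=\{u\le c\}$ for every optimal pair $(u,D)$.
\end{thm}

Section 3 concerns the free boundary $\{u=c\}$. For its regular points we rely, as \cite{CK} does, on a result of Chanillo, Grieser and Kurata.

\begin{thm}[{\cite[Lemma 3]{CGK}}]\label{analytic}
Let $u\in C^1$ solve $\Delta u=h(u)$ with $h$ locally bounded, and let $\nabla u(x_0)\ne0$. Then $\{u=u(x_0)\}$ is a real-analytic hypersurface near $x_0$.
\end{thm}

The singular points were studied in the plane by Blank \cite{B} and Shahgholian \cite{S}, and in all dimensions in \cite{CK}. The natural setting for them is the equation
\begin{equation}\label{eq}
\Delta v=f\chi_{\{v\ge0\}}-g\chi_{\{v<0\}}\ \text{ in }U,\qquad f\ge\eta,\quad f+g\le-\eta,
\end{equation}
where $U\subset\R^n$ is bounded and open and $\eta>0$. We assume that $\|v\|_\infty+\|f\|_{C^{0,\gamma}}+\|g\|_{C^{0,\gamma}}\le N$ for some $\gamma\in(0,1)$, which is less than is assumed in \cite{CK}. Fix $r_0\in(0,1]$ and let
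$$\F=\{x:\ v(x)=0,\ B(x,2r_0)\subset U\}.$$
The \emph{data} are $n,\gamma,\eta,N,r_0$ and $\operatorname{diam}U$. The letter $C$ denotes positive constants that depend only on the data and on any parameters shown.

An optimal pair gives a solution of (\ref{eq}) with $v=c-u$, $U=\{u>c/2\}$, $f=(\Lambda-\alpha)u$ and $g=-\Lambda u$. For small $r_0$, the set $\F$ is then the whole free boundary. The main theorem is:

\begin{thm}[Structure of the Free Boundary]\label{main}
Let $v$ solve (\ref{eq}). Then $\F=\F_0\cup S^1\cup S^2$, where:
\begin{enumerate}
\item[(a)] near each point of $\F_0$ the set $\{v=0\}$ is a $C^1$ hypersurface, which is real-analytic if $v$ comes from the composite problem;
\item[(b)] $\H^{n-1}(S^1)\le C$, and $S^1$ lies in countably many Lipschitz graphs;
\item[(c)] $S^2$ has Hausdorff dimension at most $n-2$.
\end{enumerate}
\end{thm}

Analyticity in (a) cannot hold for general $f,g$; see Remark \ref{sharp}. The same decomposition governs the regularity of $v$.

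\begin{thm}\label{C11}
At every $x\in\F\setminus S^2$ there is a pointwise $C^{1,1}$ bound, that is,
$$\sup_{0<|y|\le r_0}|y|^{-2}\,|v(x+y)-\nabla v(x)\cdot y|<\infty .$$
For $x\in S^1$ the supremum is at most $C$.
\end{thm}

An exceptional set is needed here, because of the cross-shaped solutions of Andersson and Weiss \cite{AW}, adapted to (\ref{eq}) in \cite{CK}. Corollary \ref{density} recovers the more explicit form of these theorems given in \cite{CK}, in terms of the density of $\{v<0\}$.

The proof in \cite{CK} follows Weiss \cite{W} and Monneau--Weiss \cite{MW}. It uses Kato's inequality, non-degeneracy, a long growth lemma, a classification of blow-ups, an analysis of planar homogeneous solutions, Federer's dimension reduction, and a separate integral estimate for the measure bound (on which see Remark \ref{gap}). We know of no other proof for general solutions of (\ref{eq}). Minimizers in the plane are treated in \cite{CKT}, and related control problems in \cite{FMP}.

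Our argument uses none of the steps just listed. It keeps the Weiss energy and adds one matrix, the trace-free part $Q$ of the mean Hessian of $v$ over a ball. Up to constants the energy is $-|Q|$, and this replaces the growth lemma. The only homogeneous solution that has to be identified is the parabola $\frac f2(e\cdot y)^2$. While $v$ stays away from parabolas, the singular set lies near an $(n-2)$-plane at all but boundedly many scales. Once $v$ is close to a parabola, the entry $e\cdot Qe$ is almost monotone, and at points of $S^1$ this keeps $v$ positive in a fixed cone. A single count of scales then gives both (b) and (c).

Several ingredients are borrowed. The matrix $Q$, the estimate (\ref{approx}), and the idea of following $Q$ from scale to scale are due to Andersson, Shahgholian and Weiss \cite{ASW1,ASW2}, who use them at points of superquadratic growth for $\Delta u=-\chi_{\{u>0\}}$. Lemmas \ref{split} and \ref{count} are a simple case of the cone splitting and counting of Cheeger and Naber \cite{CN}. The step we believe to be new is Lemma \ref{cone}. It serves the purpose that Monneau's formula \cite{M} serves in the classical obstacle problem.

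\section{Weak uniqueness}

It was observed in \cite{CK} that $\alpha c^2$ is the slope of $\Lambda$. We need only a one-sided form of this, which requires no information about the free boundary.

\begin{proof}[Proof of Theorem \ref{unique}]
Let $(u,D)$ be optimal for $A_0$, with level $c$. Since $0<A_0<|\Omega|$, we have $0<c<\max u$. By continuity and connectedness, the open sets $\{c-\tau<u<c\}$ and $\{c<u<c+\tau\}$ are non-empty for every $\tau>0$. For $A$ near $A_0$, remove from $D$ a part of the first set, or add to $D$ a part of the second, to get a set of measure $A$. Testing (\ref{Lambda}) with this set and the same $u$ gives, since $\tau$ is arbitrary,
\begin{equation}\label{slope}
\Lambda(A)\le\Lambda(A_0)+\alpha c^2(A-A_0)+o(|A-A_0|).
\end{equation}

Suppose two optimal pairs for $A_0$ have levels $c_1<c_2$, and pick a rational $\sigma\in(\alpha c_1^2,\alpha c_2^2)$. Use (\ref{slope}) with $c_1$ for $A>A_0$ and with $c_2$ for $A<A_0$. It follows that $A_0$ is a strict local maximum of $\Lambda(A)-\sigma A$. A real function has at most countably many strict local maxima, since each is the unique maximum point on some interval with rational endpoints. As $\sigma$ ranges over a countable set, the theorem follows.
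\end{proof}

\section{Partial Regularity}

In this section we prove Theorems \ref{main} and \ref{C11}.

\paragraph{The set-up:} Put $k=-(f+g)\ge\eta$, so that $\Delta v=f+k\chi_{\{v<0\}}$. Then $\eta\le\Delta v\le C$, and $v\in W^{2,p}_{loc}$ for every $p<\infty$. The set $\{v=0\}$ is null, because $\nabla^2v=0$ almost everywhere on it. For $x\in\F$ and $|y|\le r_0$,
\begin{equation}\label{frozen}
\Delta v(x+y)=f(x)+k(x)\chi_{\{v<0\}}(x+y)+O(|y|^\gamma).
\end{equation}
Here and below, $O$-terms are controlled by the data. Let
$$S=\{x\in\F:\nabla v(x)=0\},\qquad\F_0=\F\setminus S.$$

Write $B_r=B(0,r)$. For $w\in W^{2,2}(B_1)$, let $Q[w]$ be the mean over $B_1$ of $\nabla^2w-\frac1n(\Delta w)I$. By the divergence theorem, $Q[w]$ is continuous with respect to the norm of $C^1(\overline B_1)$. For $x\in\F$ and $0<r\le r_0$ put
$$v_{x,r}(y)=r^{-2}v(x+ry),\qquad Q(x,r)=Q[v_{x,r}].$$
Let $\Gamma$ be the fundamental solution of $\Delta$. Away from the origin,
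\begin{equation}\label{kernel}
\nabla^2\Gamma(y)=\frac{|y|^2I-n\,y\otimes y}{n|B_1|\,|y|^{n+2}}.
\end{equation}
This kernel is even and has mean zero on spheres about the origin.

\begin{lemma}\label{Q}
Let $x\in\F$ and $0<s<r\le r_0$. Put $q(y)=\frac12y\cdot Q(x,r)y$ and $\ell(y)=\nabla v_{x,r}(0)\cdot y$, so that $\ell=0$ if $x\in S$. Then
\begin{equation}\label{approx}
\|v_{x,r}-\ell-q\|_{W^{2,2n}(B_1)}+\|v_{x,r}-\ell-q\|_{C^{1,1/2}(\overline B_1)}\le C,
\end{equation}
and
\begin{equation}\label{flow}
Q(x,s)-Q(x,r)=\int_{s<|y|<r}\nabla^2\Gamma(y)\,\Delta v(x+y)\,dy.
\end{equation}
The identity (\ref{flow}) holds for every function in $W^{2,2}(B(x,r))$.
\end{lemma}

\begin{proof}
We use the standard BMO estimate \cite[Chapter IV, \S\S1.3, 4.1]{St}: if $h$ is bounded with compact support, the $L^p$ mean oscillation of $\nabla^2(\Gamma*h)$ over any ball is at most $C(n,p)\|h\|_\infty$, for $p<\infty$. In $B(x,2r_0)$, the function $v$ is such a potential plus a harmonic function bounded by $C$. Since $\Delta v$ is bounded, we get $\|\nabla^2v_{x,r}-Q(x,r)\|_{L^{2n}(B_1)}\le C$. The function $v_{x,r}-\ell-q$ and its gradient vanish at $0$, so Morrey's inequality gives (\ref{approx}).

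Let $\psi=\Gamma*(\chi_{B_s}/|B_s|-\chi_{B_r}/|B_r|)\in C^{1,1}(\R^n)$. By Newton's theorem, $\psi$ vanishes outside $B_r$, has the form $a+b|y|^2$ in $B_s$, and has the form $\Gamma+a'+b'|y|^2$ in between. Integration by parts gives
$$\int\Delta\psi(y)\,\nabla^2v(x+y)\,dy=\int\nabla^2\psi(y)\,\Delta v(x+y)\,dy,$$
and (\ref{flow}) is the trace-free part of this equality.
\end{proof}

Inserting (\ref{frozen}) in (\ref{flow}), we obtain
\begin{equation}\label{flow2}
Q(x,s)-Q(x,r)=k(x)\int_{\{s<|y|<r,\ v(x+y)<0\}}\nabla^2\Gamma(y)\,dy+O(r^\gamma).
\end{equation}

We next introduce the energy of Weiss \cite{W}, averaged over the radius so that no boundary terms appear. For $x\in S$, and with $w^-=\max(-w,0)$, set
$$J_x(w)=\int_{B_1}\Big[(1-|y|^2)\big(|\nabla w|^2+2f(x)w-2k(x)w^-\big)-4w^2\Big]dy,$$
$$W(x,r)=J_x(v_{x,r})+C_0r^\gamma.$$
We write $\dot w=y\cdot\nabla w-2w$. Note that $r\p_rv_{x,r}=\dot v_{x,r}$.

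\begin{lemma}\label{weiss}
There is $C_0$, depending only on the data, such that for $x\in S$ the function $W(x,\cdot)$ is non-decreasing on $(0,r_0]$ and
\begin{gather}
\int_{B_1}\dot v_{x,r}^2\le C\big(W(x,2r)-W(x,r)\big)\qquad(2r\le r_0),\label{drop}\\
-C-C|Q(x,r)|\le W(x,r)\le C-C^{-1}|Q(x,r)|.\label{WQ}
\end{gather}
\end{lemma}

\begin{proof}
The quadratic part of $J_x$ comes from the symmetric form
\begin{align*}
\B(w,\phi)&=\int_{B_1}\big[(1-|y|^2)\nabla w\cdot\nabla\phi-4w\phi\big]\\
&=\int_{B_1}\big[2\dot w-(1-|y|^2)\Delta w\big]\phi .
\end{align*}
Take $w=v_{x,r}$, and $q$ as in Lemma \ref{Q}. Since $\dot q=0$, (\ref{approx}) gives $|\dot w|\le C$. Now $r\mapsto v_{x,r}$ is $C^1$ with values in $H^1(B_1)$, and $\{w=0\}$ is null. So we may differentiate, and by (\ref{frozen}),
\begin{align*}
r\p_rJ_x(v_{x,r})&=2\B(w,\dot w)+2\int_{B_1}(1-|y|^2)\big(f(x)+k(x)\chi_{\{w<0\}}\big)\dot w\\
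&=4\int_{B_1}\dot w^2+O(r^\gamma).
\end{align*}
Thus $r\p_rW(x,r)\ge4\int_{B_1}\dot v_{x,r}^2$ if $C_0$ is large. A change of variables shows that $\int_{B_1}\dot v_{x,s}^2\ge2^{-n-4}\int_{B_1}\dot v_{x,r}^2$ for $r\le s\le2r$, and (\ref{drop}) follows.

Since $\dot q=\Delta q=0$, we have $\B(q,\cdot)=0$. Hence $\B(w,w)=\B(w-q,w-q)=O(1)$. Also $w=q+O(1)$, $2q^-=|q|-q$, and $q$ has mean zero on spheres. Therefore
$$W(x,r)=-k(x)\int_{B_1}(1-|y|^2)|q|+O(1).$$
The last integral is a norm of the matrix $Q(x,r)$, which proves (\ref{WQ}).
\end{proof}

In the compactness arguments below, the solution may vary along the sequence but the data are fixed. We omit the index of the sequence.

\begin{lemma}\label{compact}
Consider a sequence of solutions, points $x\in S$ and radii $r\to0$, along which $Q(x,r)$ is bounded and $W(x,2r)-W(x,r)\to0$. Along a subsequence, $f(x)\to f_0$, $k(x)\to k_0$, and $v_{x,r}\to w$ in $C^1(\overline B_1)$. The limit $w\in W^{2,2}(B_1)$ is homogeneous of degree two, and
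$$\Delta w=f_0+k_0\chi_{\{w<0\}}.$$
\end{lemma}

\begin{proof}
By (\ref{approx}) a subsequence converges in $C^1$ and weakly in $W^{2,2}$. By (\ref{drop}), $\dot w=0$. Since $\Delta w\ge\eta$, the set $\{w=0\}$ is null. Hence $\chi_{\{v_{x,r}<0\}}\to\chi_{\{w<0\}}$ almost everywhere, and we can pass to the limit in (\ref{frozen}).
\end{proof}

We can now define the decomposition. For $x\in S$ and a unit vector $e$, let
$$p_{x,e}(y)=\tfrac12f(x)(e\cdot y)^2,\qquad\theta(x,r)=\min_{|e|=1}\|v_{x,r}-p_{x,e}\|_{C^1(\overline B_1)},$$
and put
$$S^1=\Big\{x\in S:\ \liminf_{r\to0}\theta(x,r)=0\Big\},\qquad S^2=S\setminus S^1.$$
The number $J_x(p_{x,e})$ is bounded by $C$ and does not depend on $e$. If $x\in S^1$, it is the limit $W(x,0+)$. So Lemma \ref{weiss} gives
\begin{equation}\label{S1}
W(x,r)\ge J_x(p_{x,e}),\qquad|Q(x,r)|\le C\qquad(x\in S^1,\ 0<r\le r_0).
\end{equation}
Consider the double cone
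$$K_e=\{y\ne0:\ |e\cdot y|\ge|y|/\sqrt n\}.$$
By (\ref{kernel}), $e\cdot\nabla^2\Gamma(y)e>0$ for every $y\neq0$ outside $K_e$.

\begin{lemma}\label{cone}
There is $\eps\in(0,r_0]$, depending only on the data, with the following property. If $x\in S^1$, $r\le\eps$ and $\|v_{x,r}-p_{x,e}\|_{C^1(\overline B_1)}<\eps$, then
$$v(x+y)>0\qquad\text{for all }y\in K_e\text{ with }|y|\le r.$$
\end{lemma}

\begin{proof}
Suppose this fails along a sequence with $\eps\to0$. After rotations, $e$ is fixed. Let $s\le r$ be the largest radius such that $v(x+y)\le0$ for some $y\in K_e$ with $|y|=s$. We have $s<r/2$ once $\eps<\eta/(8n)$, because $p_{x,e}\ge\eta/(8n)$ on $K_e\setminus B_{1/2}$. By the choice of $s$, the function $v_{x,s}$ is non-negative on $K_e\cap\p B_1$ and has a zero there.

For $s<|y|<r$, the points where $v(x+y)<0$ lie outside $K_e$. So (\ref{flow2}) gives
\begin{equation}\label{mono}
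e\cdot Q(x,s)e\ \ge\ e\cdot Q(x,r)e-Cr^\gamma\ \ge\ \Big(1-\frac1n\Big)f(x)-C\eps^\gamma .
\end{equation}
By (\ref{S1}), $Q(x,s)$ is bounded and
$$W(x,2s)-W(x,s)\le W(x,r)-J_x(p_{x,e})\le C\eps^\gamma.$$
Lemma \ref{compact} therefore gives a homogeneous limit $w$ of $v_{x,s}$. It is non-negative on $K_e\cap\overline B_1$, it has a zero on $K_e\cap\p B_1$, and by (\ref{mono}) it satisfies $e\cdot Q[w]e\ge(1-\frac1n)f_0$.

Apply (\ref{flow}) to $w$, with radii $1/2$ and $1$. The left side is zero by homogeneity, so
$$\int_{\{1/2<|y|<1,\ w<0\}}e\cdot\nabla^2\Gamma(y)e\,dy=0.$$
The integrand is positive on this open set, which must then be empty. Thus $w\ge0$ and $\Delta w=f_0$. Being homogeneous of degree two, $w$ is a quadratic form $\frac12y\cdot My$, with $M\ge0$ and $\operatorname{tr}M=f_0$. As $Q[w]=M-\frac1nf_0I$, we also have $e\cdot Me\ge f_0$. This forces $M=f_0\,e\otimes e$. But then $w$ has no zero on $K_e\cap\p B_1$, a contradiction.
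\end{proof}

We turn to the scales at which $v$ is not close to a parabola. Let $0<\delta\le r_0/2$. Call $r$ a \emph{$\delta$-quiet} scale for $x\in S$ if
$$r\le\delta\qquad\text{and}\qquad\exp W(x,2r)-\exp W(x,r)\le\delta.$$
We exponentiate because $W$ need not be bounded below, whereas $0<\exp W\le C$ by (\ref{WQ}).

\begin{lemma}\label{split}
Given $\eps>0$ and $L\ge2$, there is $\delta>0$, depending only on $\eps$, $L$ and the data, with the following property. Let $X\subset S$ have diameter at most $r/2$. Suppose that for every $x\in X$ the scale $r$ is $\delta$-quiet and $\theta(x,r)\ge\eps$. Then $X$ lies within distance $r/L$ of an affine plane of dimension $n-2$.
\end{lemma}

\begin{proof}
Suppose this fails along a sequence with $\delta\to0$. Then we can choose $x_0,\dots,x_{n-1}\in X$ in turn, each at distance more than $r/L$ from the affine span of the preceding ones. The vectors $y_i=(x_i-x_0)/r$, $1\le i\le n-1$, have length at most $1/2$ and span a parallelepiped of $(n-1)$-volume at least $L^{1-n}$.

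Since $\nabla v_{x_0,r}(y_i)=0$, (\ref{approx}) gives $|Q(x_0,r)y_i|\le C$. So $Q(x_0,r)$ is bounded by $C(L)$ on the hyperplane spanned by the $y_i$. It is symmetric and trace-free, hence $|Q(x_0,r)|\le C(L)$. The volume of a simplex does not depend on the choice of base vertex, so the same bound holds at every $x_i$. By (\ref{WQ}), $W(x_i,r)\ge-C(L)$. Quietness now gives
$$W(x_i,2r)-W(x_i,r)\le C(L)\delta\to0\qquad(0\le i\le n-1).$$

By Lemma \ref{compact}, we may assume that $v_{x_0,r}\to w$ with $y\cdot\nabla w=2w$, and that the $y_i$ converge to linearly independent vectors $z_i$. Since $v_{x_0,r}(y)=v_{x_i,r}(y-y_i)$, estimate (\ref{drop}) at $x_i$ yields $(y-z_i)\cdot\nabla w=2w$ in $B_{1/2}$. Subtracting, we get $z_i\cdot\nabla w=0$ in $B_{1/2}$, and by homogeneity in $B_1$.

Hence $w=a_\pm(e\cdot y)^2$ for $\pm e\cdot y>0$, where $e$ is a unit vector orthogonal to the $z_i$. From $\Delta w\ge\eta$ we get $a_\pm>0$, and then the equation gives $a_\pm=f_0/2$. So $\theta(x_0,r)\to0$, a contradiction.
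\end{proof}

For $0<r\le\eps\le r_0$, let
$$Z(\eps,r)=\{x\in S:\ \theta(x,s)\ge\eps\text{ whenever }r<s\le\eps\}.$$

\begin{lemma}\label{count}
For every $d>n-2$, the set $Z(\eps,r)$ is a union of at most $C(\eps,d)\,r^{-d}$ sets of diameter at most $r/2$.
\end{lemma}

\begin{proof}
There is a dimensional constant $C_n$ such that, for all $L\ge2$, a set of diameter at most $\rho/2$ can be divided into at most $C_nL^n$ sets of diameter at most $\rho/(2L)$, and into at most $C_nL^{n-2}$ such sets if it lies within $\rho/L$ of an $(n-2)$-plane. Fix $L\ge2$ with $2C_nL^{n-2}\le L^d$. Take $\delta$ from Lemma \ref{split}, and put $\rho_j=\eps L^{-j}$.

The function $\exp W(x,\cdot)$ is monotone with values in $(0,C]$, and the intervals $(\rho_j,2\rho_j)$ are disjoint. So for each $x\in S$ at most $b=b(\eps,d)$ of the scales $\rho_j$ fail to be $\delta$-quiet.

Let $\rho_{m+1}<r\le\rho_m$. Sort the points of $Z(\eps,r)$ into at most $2^m$ classes, according to which of $\rho_0,\dots,\rho_{m-1}$ are quiet for them. Divide a class into $C(\eps)$ pieces of diameter at most $\rho_0/2$. Then, for $j=0,\dots,m$, divide each piece into pieces of diameter at most $\rho_{j+1}/2$. If $j<m$ and $\rho_j$ is quiet for the class, Lemma \ref{split} shows that this multiplies the number of pieces by at most $C_nL^{n-2}$. At the other steps, which number at most $b+1$, the factor is at most $C_nL^n$. In all we obtain at most
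$$C(\eps)\,2^m(C_nL^{n-2})^{m+1}L^{2(b+1)}\le C(\eps,d)L^{dm}\le C(\eps,d)\,r^{-d}$$
pieces, each of diameter at most $\rho_{m+1}/2<r/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from the implicit function theorem, and from Theorem \ref{analytic} applied to (\ref{EL}).

For (c), note that $S^2$ is the union of the sets $\bigcap_{0<r\le\eps}Z(\eps,r)$ over $\eps=r_0/m$, $m=1,2,\dots$. Each of these sets has dimension at most $n-2$ by Lemma \ref{count}.

For (b), take $\eps$ from Lemma \ref{cone} and put $t_j=2^{-j}\eps$. For $x\in S^1$, let $j(x)\ge0$ be the least $j$ such that $\theta(x,r)<\eps$ for some $r\in(t_{j+1},t_j]$. Let $e_x$ be a unit vector attaining $\theta(x,r)$ for one such $r$. The set $T_j=\{x\in S^1:j(x)=j\}$ lies in $Z(\eps,t_j)$. By Lemma \ref{count} with $d=n-\frac32$, it is a union of at most $Ct_j^{3/2-n}$ pieces of diameter at most $t_{j+1}$. At the cost of a dimensional factor, we may assume that on each piece all the vectors $e_x$ are within $1/10$ of one unit vector $e$.

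Let $x\ne x'$ lie in the same piece, and put $y=x'-x$. Since $v(x+y)=0$ and $|y|\le t_{j+1}$, Lemma \ref{cone} shows that $y\notin K_{e_x}$. Hence
$$|e\cdot y|\le\Big(\frac1{\sqrt n}+\frac1{10}\Big)|y|\le\frac{\sqrt3}2|y|.$$
So the orthogonal projection of the piece to $e^\perp$ is injective, with a $2$-Lipschitz inverse. The piece thus lies in a Lipschitz graph and has $\H^{n-1}$ measure at most $Ct_j^{n-1}$. Summing over the pieces,
$$\H^{n-1}(S^1)\le C\sum_{j\ge0}t_j^{3/2-n}\,t_j^{n-1}=C\sum_{j\ge0}t_j^{1/2}\le C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{C11}]
By (\ref{approx}), it is enough to bound $Q(x,r)$ for $0<r\le r_0$. For $x\in S^1$ this is (\ref{S1}).

Let $x\in\F_0$. Since $v\in C^{1,1/2}_{loc}$, the sets $\{y:v(x+y)<0\}$ and $\{y:\nabla v(x)\cdot y<0\}$ differ in $B_{r_0}$ only where $|\nabla v(x)\cdot y|\le C|y|^{3/2}$. This region occupies a fraction at most $Ct^{1/2}/|\nabla v(x)|$ of $\p B_t$, so $|y|^{-n}$ is integrable over it. The kernel $\nabla^2\Gamma$, being even, has mean zero on hemispheres. Hence the right side of (\ref{flow2}), with $r=r_0$, stays bounded as $s\to0$.
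\end{proof}

In \cite{CK} the singular set is divided by means of
$$S_+=\Big\{x\in S:\ \liminf_{r\to0}r^{-n}|\{v<0\}\cap B(x,r)|>0\Big\}.$$
The theorems hold for that decomposition too.

\begin{cor}\label{density}
The set $S_+$ has Hausdorff dimension at most $n-2$, and $\H^{n-1}(S\setminus S_+)\le C$. For $x\in S\setminus S_+$ and $|y|\le r_0$ we have $|v(x+y)|\le C|y|^2$.
\end{cor}

\begin{proof}
At a point of $S^1$, a sequence of rescalings converges uniformly to a function that is positive almost everywhere. So $S_+\subset S^2$, and the first two assertions follow from Theorem \ref{main}.

Suppose $x\in S$ and $|Q(x,r)|\ge R$ for one $r\le r_0$. By (\ref{WQ}) and the monotonicity of $W$, we have $|Q(x,s)|\ge C^{-1}R-C$ for all $s\le r$. A trace-free quadratic form $\frac12y\cdot Qy$ is at most $-C^{-1}|Q|$ on some ball of radius $C^{-1}$ in $B_1$. If $R$ is large in terms of the data, (\ref{approx}) shows that every $v_{x,s}$ with $s\le r$ is negative on such a ball, and so $x\in S_+$. Thus $|Q(x,r)|\le C$ on $S\setminus S_+$, and (\ref{approx}) gives the last assertion.
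\end{proof}

\begin{rem}\label{sharp}
The solution $v=x_1^2/2$, with $f=1$ and $g=-2$, shows that $\H^{n-1}(S^1)$ can be positive. As for analyticity, let $\rho$ be the signed distance to a smooth closed hypersurface $\Sigma$. For large $a$, the function $v=\rho+\frac a2\rho^2+\frac12(\rho^-)^2$ solves an equation (\ref{eq}) near $\Sigma$, with smooth $f$ and $g$, and its free boundary is $\Sigma$. So the analyticity statement, here as in \cite{CK}, must be read as a statement about the composite problem.
\end{rem}

\begin{rem}\label{gap}
In \cite{CK} the measure bound is derived from the local estimate $\int_{\{|\nabla v|\le h\}}|\nabla\p_iv|^2\le Ch$ (Claim 3.23 of the arXiv version). That estimate is obtained by testing the equation for $\p_iv$ with a truncation of $\p_iv$. On $\F_0$, however, the distribution $\Delta\p_iv$ has the surface part $(f+g)\nu_i\,d\H^{n-1}$, where $\nu=\nabla v/|\nabla v|$. Since $f+g<0$, it enters with the unfavourable sign, and we do not see how it is controlled there. The argument above neither uses nor proves that estimate.
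\end{rem}

\end{document}
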